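\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\textbf{opt}}
\newcommand{\pois}{\textbf{pois}}
\newcommand{\mwm}{\textbf{mwm}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pbar}{\bar p}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Beating $1-1/e$ in assortment planning for\\ two-sided sequential matching markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A platform shows each customer a menu of suppliers. Each customer applies to at most one supplier, and each supplier accepts at most one applicant. The platform wants to maximize the expected number of matches. When every agent has her own multinomial logit preferences, the best known approximation ratio is $1-1/e\approx 0.632$. This ratio comes from submodularity, and it is optimal for general choice models. We show that it is not optimal for logit markets. We prove that the optimum is at most the value of a concave program plus $1/e$ times the weight of a maximum bipartite matching. Each of these two values can be achieved by menus, which gives a deterministic algorithm with ratio $e/(e+1)-\eps\approx 0.731$. The same algorithm has ratio $0.714$ when customers follow arbitrary choice models with a single-customer optimization oracle and suppliers have independent random utilities. We also show that, unless $\mathrm{P}=\mathrm{NP}$, there is no approximation scheme once the agents on either side may disagree about scores.

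\section{Introduction}
\label{sec:intro}

Platforms for freelance work, lodging or pet care rarely assign partners. They show each customer a menu, the customer applies to one supplier or leaves, and each supplier accepts one of her applicants or none. Longer menus produce more applications. They also send more customers to the same supplier, who can serve only one of them.

\citet{ashlagi} turned this trade-off into an optimization problem. In their model all customers use the same multinomial logit (MNL) model, and suppliers regard all customers as equal. They proved strong NP-hardness and gave a constant-factor approximation. They asked what can be done when customers differ, when agents disagree about scores, and when choice models are more general.

\citet{torrico} gave a broad answer. Their algorithm has ratio $1-1/e$ whenever each supplier's probability of accepting someone is a monotone submodular function of her set of applicants. They also showed that no better ratio is possible in that generality. Their hard instances use rank-based preferences, so they leave open the standard case in which every agent has her own MNL model. For that case $1-1/e$ has remained the best known ratio, to our knowledge.

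This paper shows that $1-1/e$ can be beaten, with ratio $0.731$ for MNL markets. The reason is more general than the logit formula. It is enough that a supplier's utilities for her different options are \emph{independent}. Under this condition we obtain ratio $0.714$, with no assumption on customers beyond the oracle used in earlier work. In the other direction, we prove that match maximization is APX-hard in two minimal extensions of the original model.

The algorithm solves two easy problems and keeps the better solution. The first pretends that applications are Poisson rather than Bernoulli. Its objective is concave and never overestimates the number of matches. It is accurate when a supplier's chances are spread over many unlikely applicants, but it loses a factor $1-1/e$ when they rest on one certain applicant. The second problem designates one customer for each supplier and is a bipartite matching problem. It is exact for one certain applicant, but it can lose almost everything when chances are spread out.

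The two kinds of supplier can appear in the same market, and one customer can matter to many suppliers, so it is not clear that either problem must do well. Our main technical result is that the errors made by the Poisson approximation at any menu profile can be arranged into a \emph{fractional matching}. For MNL markets this gives
\[
\max\{\pois,\mwm\}\;\le\;\opt\;\le\;\pois+\frac1e\,\mwm ,
\]
where $\pois$ and $\mwm$ are the values of the two easy problems. The coefficient $1/e$ is the best possible. The right-hand side can be computed to any accuracy, so it also serves as a benchmark for other menu policies.

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:mnl} and~\ref{sec:ind} prove the upper bounds on the optimum for MNL markets and for independent utilities. Section~\ref{sec:conclusion} lists open questions. The appendices contain standard facts, the hardness proof and the implementation.

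\subsection{Related literature}

The closest work is on two-sided assortment optimization. The ratio of \citet{ashlagi} is about $10^{-5}$, as evaluated by \citet{torrico}. Besides the ratio $1-1/e$, the latter paper obtains near-optimal menus when MNL suppliers are unlikely to accept any single applicant. Corollary~\ref{cor:small} recovers and extends that result. \citet{aouad} study online arrivals, and \citet{adaptivity} compare static and adaptive policies.

Several recent papers allow rewards that depend on both partners and obtain ratio $1/2$ under MNL \citep{nissim,ahmad,unified}. For rewards that depend only on the supplier, which is our setting, \citet{ahmad} obtain $1-1/e-\eps$ against a relaxation that also bounds adaptive policies. Relaxations of this kind let the applications to a supplier be correlated, and they cannot certify more than $1-1/e$. To see this, take $m$ customers who each apply with probability $1/m$ to a single supplier who accepts anyone. The relaxation has value $1$, while the optimum tends to $1-1/e$. Our upper bounds use the independence of customers' choices, and our guarantees are relative to the best static menus.

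A second strand is submodular welfare maximization, where $1-1/e$ is achievable and tight \citep{vondrak,khot}. \citet{feige} improve it by a small constant using demand queries. \citet{lyft} apply that result to ride-hailing notifications. Their ``best acceptance'' problem is a special case of ours, and Corollary~\ref{cor:lyft} raises its ratio to $0.714$.

Several of our ingredients are known. Poisson rounding makes coverage objectives concave \citep{dughmi}, and the function $(1-e^{-p})/p$ appears as a Poisson approximation ratio in \citet{barman}. Comparing Bernoulli and Poisson variables one at a time is classical \citep{lecam}. Taking the better of two algorithms with opposite weaknesses is familiar from MAX SAT \citep{gw}. \citet{ashlagi} already use linear programming for low-value suppliers and one-supplier menus for high-value suppliers, splitting the market between the two. We run both of our methods on the whole market. What is new is the bound on the Poisson error by a matching.

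Finally, our hardness proof uses the gadget of \citet{lst}, which \citet{azar} applied to convex load costs. \citet{ahmad} prove APX-hardness of their adaptive revenue problem. Our statement concerns static menus and unit rewards, with only one side of the original model changed.

\section{Model}
\label{sec:model}

\paragraph{Problem setup.}
There are $m$ customers, indexed by $i$, and $n$ suppliers, indexed by $j$. Customer $i$ has a family $\cF_i$ of feasible menus, which are sets of suppliers, and $\emptyset\in\cF_i$. When shown $M\in\cF_i$, she applies to supplier $j\in M$ with probability $p_{ij}(M)$, and she leaves with the remaining probability. We set $p_{ij}(M)=0$ for $j\notin M$. Customers choose independently.

Supplier $j$ has a random utility $U_{ij}$ for each customer $i$ and a random utility $U_{0j}$ for her outside option. The value $-\infty$ is allowed, and utilities are independent of the customers' choices. She accepts her best applicant if that applicant's utility is strictly larger than $U_{0j}$. The platform then earns $r_j\ge0$. We assume throughout that suppliers have \emph{independent utilities}: for each $j$, the variables $U_{0j},U_{1j},\dots,U_{mj}$ are mutually independent.

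\begin{definition}[Two-sided sequential assortment problem]
Choose a menu $M_i\in\cF_i$ for each customer so as to maximize the expected reward. The optimal value is denoted by $\opt$. When all $r_j=1$, it is the largest expected number of matches.
\end{definition}

Define the random variable $B_{ij}=\Prob(U_{ij}>U_{0j}\mid U_{0j})$. Its mean $b_{ij}=\E[B_{ij}]$ is the probability that $j$ accepts $i$ when $i$ is her only applicant. Write $x_{ij}=p_{ij}(M_i)$. Given $U_{0j}$, the events ``$i$ applies to $j$ and beats the outside option'' are independent and have probabilities $x_{ij}B_{ij}$. So the expected reward is
\begin{equation}\label{eq:F}
F(x)=\sum_j r_jF_j(x),\qquad F_j(x)=\E\Big[1-\prod_i(1-x_{ij}B_{ij})\Big].
\end{equation}

\paragraph{Logit agents.}
An \emph{MNL customer} has scores $v_{ij}\ge0$ and choice probabilities
\[
p_{ij}(M)=\frac{v_{ij}}{1+\sum_{k\in M}v_{ik}}\qquad(j\in M).
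\]
For such a customer we require that $\cF_i$ be closed under taking subsets.

An \emph{MNL supplier} has scores $w_{ij}\ge0$ and an outside option score $q_j\ge0$. Her utilities are the logarithms of these scores plus independent standard Gumbel variables. She accepts someone from a set of applicants of total score $w>0$ with probability $w/(q_j+w)$. If $q_j>0$, then $T_j=e^{-U_{0j}}$ is exponential with rate $q_j$, and
\begin{equation}\label{eq:B}
B_{ij}=1-e^{-w_{ij}T_j},\qquad b_{ij}=\frac{w_{ij}}{q_j+w_{ij}}.
\end{equation}
If $q_j=0$, then $B_{ij}$ is $1$ when $w_{ij}>0$ and $0$ otherwise. An \emph{MNL market} has MNL agents on both sides. The model of \citet{ashlagi} is the case $v_{ij}=v_j$, $w_{ij}=1$ and $r_j=1$, with all menus feasible.

\paragraph{Computational assumptions.}
The following two assumptions are used only for the running time.
\begin{itemize}
\item[(A1)] Given $i$ and $\theta\in\mathbb{R}^n_{\ge0}$, one can find in polynomial time a menu $M\in\cF_i$ that maximizes $\sum_j\theta_jp_{ij}(M)$, together with its choice probabilities.
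\item[(A2)] Each supplier is either MNL, or the vector $(B_{ij})_i$ has a finitely supported distribution that is listed in the input.
\end{itemize}
Assumption (A1) is the oracle of \citet{torrico}. It holds for MNL customers with no constraint \citep{talluri} or with a limit on menu size \citep{rss}. So both assumptions are automatic in these MNL markets.

\section{Overview of results}
\label{sec:results}

We begin with hardness. Some constant loss is unavoidable as soon as one side disagrees about scores.

\begin{proposition}\label{prop:hard}
There is a constant $\delta_0>0$ such that it is NP-hard to approximate $\opt$ within a factor $1-\delta_0$ in MNL markets with unit rewards and no menu constraints. This holds in each of the following cases.
\begin{enumerate}
\item[(a)] All $w_{ij}=1$, and $v_{ij}\in\{0,v_j\}$. That is, the only change to the original model is that each customer finds some suppliers unacceptable.
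\item[(b)] All $v_{ij}$ are equal, all $q_j=1$, and $w_{ij}\in\{0,1,2\}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:hard}. Our main result is the following. Let $\alpha=0.7145\ldots$ be the positive solution of $\alpha^2=1-e^{-\alpha}$.

\begin{theorem}[Main result]\label{thm:main}
Assume (A1) and (A2). For every $\eps>0$ there is a deterministic algorithm, running in time polynomial in the input size and $1/\eps$, whose approximation ratio is
\begin{enumerate}
\item[(i)] $\frac{e}{e+1}-\eps$ in MNL markets, and
\item[(ii)] $\alpha-\eps$ for arbitrary customer choice models and menu constraints.
\end{enumerate}
\end{theorem}

\paragraph{Two easy problems.}
Let $\cP$ be the set of matrices $x$ whose $i$-th row lies in the convex hull of the vectors $(p_{ij}(M))_j$, $M\in\cF_i$. The \emph{Poisson program} is
\[
\pois=\max_{x\in\cP}\Pi(x),\qquad
\Pi(x)=\sum_jr_j\Pi_j(x),\qquad
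\Pi_j(x)=\E\Big[1-\exp\Big(-\sum_ix_{ij}B_{ij}\Big)\Big].
\]
The function $\Pi$ is concave, and $\Pi_j\le F_j$ because $1-a\le e^{-a}$.

Next let $\pbar_{ij}=\max_{M\in\cF_i}p_{ij}(M)$. The product $\pbar_{ij}b_{ij}$ is the best probability of matching $i$ with $j$ when there are no other customers. Let $\mwm$ be the maximum weight of a matching between customers and suppliers, with edge weights $r_j\pbar_{ij}b_{ij}$.

\begin{algorithm}[ht]
\DontPrintSemicolon
1. Find $x\in\cP$ that nearly maximizes $\Pi$, with each row given as a mixture of menus.\;
2. For $i=1,\dots,m$, replace row $i$ by the menu in its mixture that makes $F$ largest.\;
3. Find a maximum-weight matching. If $i$ is matched to $j$, give her a menu attaining $\pbar_{ij}$. Give the other customers empty menus.\;
4. Return the profile from Step 2 if its value is at least $\mwm$, and the profile from Step 3 otherwise.\;
\caption{Menu construction}\label{alg}
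\end{algorithm}

\begin{lemma}\label{lem:alg}
We have $\opt\ge\max\{\pois,\mwm\}$. Under (A1) and (A2), Algorithm~\ref{alg} can be implemented in time polynomial in the input size and $1/\eps$ so that its menus have value at least $\max\{(1-\eps)\pois,\ \mwm\}$.
\end{lemma}

The proof uses standard methods and is in Appendix~\ref{app:alg}. The substance of the paper lies in the next two theorems, which bound $\opt$ from above.

\paragraph{MNL markets.}
Here the Poisson program misses at most a $1/e$ fraction of a matching.

\begin{theorem}\label{thm:mnl}
In every MNL market, $\opt\le\pois+\frac1e\,\mwm$.
\end{theorem}

The bound is tight. Let all $q_j=0$ and $w_{ij}=r_j=1$. Give one customer a single acceptable supplier, of score $N$. Give a second customer $N$ other acceptable suppliers, each of score $1/((e-1)N)$. As $N\to\infty$ we have $\opt\to1+1/e$, while $\pois\to1$ and $\mwm\to1$. So no ratio above $e/(e+1)$ can be derived from these two quantities.

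\paragraph{Independent utilities.}
Without the logit structure we lose less than $0.02$.

\begin{theorem}\label{thm:ind}
For arbitrary customer choice models and menu constraints, and suppliers with independent utilities, $\max\{\pois,\mwm\}\ge\alpha\cdot\opt$.
\end{theorem}

Theorem~\ref{thm:main} follows at once from Lemma~\ref{lem:alg} and Theorems~\ref{thm:mnl} and~\ref{thm:ind}. Independence cannot be dropped from part (ii), since correlated utilities include the rank-based preferences for which $1-1/e$ is optimal \citep{torrico}.

\paragraph{Two consequences.}
The guarantee improves when no single pair is likely to match.

\begin{corollary}\label{cor:small}
Let the customers be arbitrary.
\begin{enumerate}
\item[(a)] If all suppliers are MNL and $\pbar_{ij}b_{ij}\le c$ for all $i,j$, then $\pois\ge\opt/(1+c)$.
\item[(b)] If $\pbar_{ij}\le p$ for all $i,j$, where $p>0$, then $\pois\ge\frac{1-e^{-p}}{p}\,\opt$.
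\end{enumerate}
\end{corollary}

The near-optimality result of \citet{torrico} requires every $b_{ij}$ to be small. Part (a) needs only that, in each pair, one of the two agents is selective. Part (b) gives ratio $0.786$ in the low-value regime $v_{ij}\le1$ of \citet{ashlagi}, now with heterogeneous agents on both sides.

In the \emph{best acceptance} problem of \citet{lyft}, each driver is notified of at most one rider and accepts independently with a probability that depends on the pair. Each pair has a score in $[0,1]$. The goal is to maximize the expected sum, over riders, of the largest score among the accepting drivers. The ratio obtained there exceeds $1-1/e$ by a small constant.

\begin{corollary}\label{cor:lyft}
The best acceptance problem has a deterministic $0.714$-approximation algorithm.
\end{corollary}

\begin{proof}
Treat drivers as customers with menus of size at most one, and riders as suppliers with $r_j=1$. Let $U_{ij}$ be the score of the pair and let $U_{0j}$ be uniform on $[0,1]$. Given the applicants, $j$ is matched with probability equal to their largest score. The vector $(B_{ij})_i$ takes at most $m+1$ values, so Theorem~\ref{thm:main}(ii) applies.
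\end{proof}

\section{Proof for MNL markets}
\label{sec:mnl}

We split the error $F_j-\Pi_j$ of each supplier into charges $g_{ij}$, one for each customer. Section~\ref{sec:supplier} bounds the charges at one supplier, and Section~\ref{sec:customer} gives the inequality needed at one customer. In Section~\ref{sec:frac} these become the two sets of constraints of a fractional matching. Throughout, we write
\[
\psi(a)=e^{-a}-1+a .
\]
The elementary properties of $\psi$ that we use are listed in Appendix~\ref{app:tools}.

\subsection{The charges at one supplier}
\label{sec:supplier}

The following inequality is where the logit form of the suppliers enters. It is an identity when $x=1$.

\begin{lemma}\label{lem:parts}
Let $x\in[0,1]$, $w\ge0$ and $\lambda>0$, and put $a(t)=x(1-e^{-wt})$. Then
\[
\int_0^\infty e^{-\lambda t}\,\psi(a(t))\,dt\;\le\;\frac{xw}{\lambda+w}\int_0^\infty e^{-\lambda t}\,a(t)e^{-a(t)}\,dt .
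\]
\end{lemma}

\begin{proof}
We have $a'=w(x-a)$, $\psi'(a)=1-e^{-a}$ and $\psi(a(0))=0$. Integration by parts gives
\[
\lambda\int_0^\infty e^{-\lambda t}\psi(a)\,dt=w\int_0^\infty e^{-\lambda t}(1-e^{-a})(x-a)\,dt .
\]
Adding $w\int_0^\infty e^{-\lambda t}\psi(a)\,dt$ to both sides, we get
\[
(\lambda+w)\int_0^\infty e^{-\lambda t}\psi(a)\,dt=w\int_0^\infty e^{-\lambda t}\big[(1-e^{-a})(x-a)+\psi(a)\big]\,dt .
\]
The bracket equals $ae^{-a}-(1-x)(1-e^{-a})$. Since $1-e^{-a}\ge ae^{-a}$, it is at most $x\,ae^{-a}$.
\end{proof}

For $x\in\cP$, define
\[
a_{ij}=x_{ij}B_{ij},\qquad \mu_j=\sum_ia_{ij},\qquad g_{ij}=\E\big[\psi(a_{ij})\,e^{-(\mu_j-a_{ij})}\big].
\]

\begin{lemma}\label{lem:charges}
If supplier $j$ is MNL, then
\begin{enumerate}
\item $F_j(x)-\Pi_j(x)\le\sum_ig_{ij}$;
\item $g_{ij}\le b_{ij}\,\psi(x_{ij})$ for every $i$;
\item $g_{ij}\le x_{ij}b_{ij}\,\E[a_{ij}e^{-\mu_j}]$ for every $i$.
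\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $j$. Replacing one factor at a time and using $0\le1-a_k\le e^{-a_k}$, we obtain
\[
\prod_ie^{-a_i}-\prod_i(1-a_i)=\sum_i\psi(a_i)\prod_{k<i}(1-a_k)\prod_{k>i}e^{-a_k}\le\sum_i\psi(a_i)e^{-(\mu-a_i)} .
\]
Taking expectations proves the first claim. The second follows from $e^{-(\mu-a_i)}\le1$ and $\psi(x_iB_i)\le B_i\psi(x_i)$.

For the third claim, assume first that $q>0$, and put $a_k(t)=x_k(1-e^{-w_kt})$. By \eqref{eq:B}, $a_k=a_k(T)$, where $T$ is exponential with rate $q$. Let $L=\sum_{k\ne i}w_kN_k$, where the $N_k$ are independent Poisson variables with means $x_k$. Then
\[
\E[e^{-tL}]=\exp\Big(-\sum_{k\ne i}a_k(t)\Big)\qquad\text{for all }t\ge0 .
\]
Therefore
\begin{align*}
g_i&=\E_L\int_0^\infty q\,e^{-(q+L)t}\,\psi(a_i(t))\,dt,\\
\E[a_ie^{-\mu}]&=\E_L\int_0^\infty q\,e^{-(q+L)t}\,a_i(t)e^{-a_i(t)}\,dt .
\end{align*}
For each value of $L$, apply Lemma~\ref{lem:parts} with $\lambda=q+L$. The factor in that lemma is at most $x_iw_i/(q+w_i)=x_ib_i$, which proves the claim. The case $q=0$ follows by letting $q\downarrow0$, since the variables $B_k$ are bounded and converge jointly in distribution to their values at $q=0$.
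\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}(a)]
Let $x$ come from an optimal profile. Parts 1 and 3 of Lemma~\ref{lem:charges} give
\[
F_j(x)-\Pi_j(x)\le c\,\E[\mu_je^{-\mu_j}]\le c\,\E[1-e^{-\mu_j}]=c\,\Pi_j(x).
\]
Multiply by $r_j$ and sum over $j$.
\end{proof}

\subsection{The charges at one customer}
\label{sec:customer}

An MNL customer who divides her probability among several suppliers would choose any one of them more often if it were shown alone. The next lemma quantifies this.

\begin{lemma}\label{lem:customer}
Let $i$ be an MNL customer, let $M\in\cF_i$, and put $x_j=p_{ij}(M)$. Then
\[
\sum_{j:\,x_j>0}\frac{\psi(x_j)}{\pbar_{ij}}\le\frac1e .
\]
\end{lemma}

\begin{proof}
Let $s=\sum_jx_j$. If $x_j>0$, then $x_j=v_{ij}(1-s)$, and the menu $\{j\}$ is feasible. Hence $\pbar_{ij}=v_{ij}/(1+v_{ij})=x_j/(x_j+1-s)$. Using $\psi(a)\le a^2/2$, we get
\[
\frac{\psi(x_j)}{\pbar_{ij}}=\psi(x_j)+(1-s)\frac{\psi(x_j)}{x_j}\le\psi(x_j)+\frac{(1-s)x_j}{2}.
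\]
Since $\psi$ is superadditive, the sum over $j$ is at most $h(s)=\psi(s)+s(1-s)/2$. The derivative $h'(s)=\frac32-s-e^{-s}$ is decreasing on $[0,1]$, and $h'(1)=\frac12-\frac1e>0$. So $h(s)\le h(1)=1/e$.
\end{proof}

\subsection{The fractional matching and the upper bound}
\label{sec:frac}

\begin{proof}[Proof of Theorem~\ref{thm:mnl}]
Let $x_{ij}=p_{ij}(M_i)$ for an optimal profile. Define
\[
z_{ij}=\frac{e\,g_{ij}}{\pbar_{ij}\,b_{ij}}\quad\text{if }x_{ij}b_{ij}>0,
\]
and $z_{ij}=0$ otherwise. In the second case $g_{ij}=0$ as well.

For each supplier $j$, part 3 of Lemma~\ref{lem:charges} and $x_{ij}\le\pbar_{ij}$ give
\[
\sum_iz_{ij}\le e\sum_i\E[a_{ij}e^{-\mu_j}]=e\,\E[\mu_je^{-\mu_j}]\le1 .
\]
For each customer $i$, part 2 of Lemma~\ref{lem:charges} and Lemma~\ref{lem:customer} give
\[
\sum_jz_{ij}\le e\sum_{j:\,x_{ij}>0}\frac{\psi(x_{ij})}{\pbar_{ij}}\le1 .
\]
Thus $z$ is a fractional matching. By Fact~\ref{fact:matching} and part 1 of Lemma~\ref{lem:charges},
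\[
\mwm\ge\sum_{i,j}r_j\pbar_{ij}b_{ij}z_{ij}=e\sum_{i,j}r_jg_{ij}\ge e\,\big(F(x)-\Pi(x)\big)\ge e\,(\opt-\pois).\qedhere
\]
\end{proof}

\section{Proof for independent utilities}
\label{sec:ind}

For general utility distributions the integration by parts is not available. We use a different fractional matching, in which each supplier is matched to her favorite applicant. Let
\[
\rho(a)=\frac{1-e^{-a}}{a},\qquad\rho(0)=1 .
\]
This function is convex and decreasing, and $\rho(\alpha)=\alpha$.

\begin{lemma}\label{lem:level}
Let $A$ be a random set that contains each $i\in\{1,\dots,m\}$ independently with probability $a_i$. With the convention that an empty maximum is $0$,
\[
1-\exp\Big(-\sum_ia_i\Big)\;\ge\;\E\Big[\max_{i\in A}\rho(a_i)\Big].
\]
\end{lemma}

\begin{proof}
Order the indices so that $a_1\le\dots\le a_m$. The maximum is then attained by the first element of $A$, so its expectation is
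\[
\sum_i\rho(a_i)\,a_i\prod_{k<i}(1-a_k)\le\sum_i(1-e^{-a_i})\prod_{k<i}e^{-a_k}=1-\exp\Big(-\sum_ia_i\Big).\qedhere
\]
\end{proof}

Because of the maximum, we may select any element of $A$ in the lower bound. We select one by a rule that does not depend on the outside option.

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Let $x_{ij}=p_{ij}(M_i)$ for an optimal profile, and run the market with these menus. If supplier $j$ has an applicant, let $I_j$ be the applicant with the largest utility $U_{ij}$, with ties broken by index. Otherwise let $I_j=0$. Put $z_{ij}=\Prob(I_j=i)$ for each customer $i$. Then $\sum_iz_{ij}\le1$. Also $z_{ij}\le x_{ij}$, so $\sum_jz_{ij}\le1$. Thus $z$ is a fractional matching.

Let $\beta=-\rho'(\alpha)>0$. The tangent to $\rho$ at $\alpha$ gives
\begin{equation}\label{eq:tangent}
\rho(a)\ge(1+\beta)\alpha-\beta a\qquad\text{for all }a\ge0 .
\end{equation}

Fix $j$ and condition on $U_{0j}$. Let $A$ be the set of applicants $i$ with $U_{ij}>U_{0j}$. It contains each customer $i$ independently with probability $a_i=x_{ij}B_{ij}$. Supplier $j$ is matched exactly when $A\ne\emptyset$, and in that case $I_j\in A$. Moreover, $I_j$ is independent of $U_{0j}$. Lemma~\ref{lem:level} and \eqref{eq:tangent} now give
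\begin{align*}
1-\exp\Big(-\sum_ia_i\Big)
&\ge\sum_i\rho(a_i)\,\Prob(I_j=i,\ A\ne\emptyset\mid U_{0j})\\
&\ge(1+\beta)\alpha\,\Prob(A\ne\emptyset\mid U_{0j})-\beta\sum_iz_{ij}a_i .
\end{align*}
Take the expectation over $U_{0j}$ and use $\E[a_i]=x_{ij}b_{ij}\le\pbar_{ij}b_{ij}$. This yields
\[
\Pi_j(x)+\beta\sum_iz_{ij}\pbar_{ij}b_{ij}\ge(1+\beta)\alpha\,F_j(x).
\]
Multiply by $r_j$, sum over $j$ and apply Fact~\ref{fact:matching}. We obtain $\pois+\beta\,\mwm\ge(1+\beta)\alpha\,\opt$. The left-hand side is at most $(1+\beta)\max\{\pois,\mwm\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}(b)]
In the argument above every $a_i$ is at most $p$, so $\rho(a_i)\ge\rho(p)$. Lemma~\ref{lem:level} then gives $\Pi_j(x)\ge\rho(p)F_j(x)$ for every $j$.
\end{proof}

\section{Conclusion and open questions}
\label{sec:conclusion}

Planning menus for a logit market is easier to approximate than its submodular relaxation suggests. The optimum is determined, up to a factor $1+1/e$, by one concave program and one matching. For suppliers with any independent utilities, the same two problems determine it up to a factor $1.4$.

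We have not found the exact approximation threshold. For MNL markets it lies between $0.731$ and $1-\delta_0$, and our $\delta_0$ is small. The example after Theorem~\ref{thm:mnl} shows that a better ratio needs more than the two values $\pois$ and $\mwm$. A natural attempt is to round a fractional solution so that likely applications form a near-matching while unlikely ones stay nearly independent.

Two further questions concern richer models. Our bounds rely on the independence of static choices, so they do not show whether $1-1/e$ can be beaten against the best adaptive policy. They also rely on rewards that depend only on the supplier, so they leave open whether $1/2$ can be beaten with pair-dependent rewards.

\appendix

\section{Standard facts}
\label{app:tools}

\begin{fact}
On $[0,\infty)$ the function $\psi(a)=e^{-a}-1+a$ is convex, and $0\le\psi(a)\le a^2/2$. Since $\psi(0)=0$, it follows that $\psi(sa)\le s\psi(a)$ for $s\in[0,1]$, and that $\psi(a)+\psi(a')\le\psi(a+a')$.
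\end{fact}

\begin{fact}
For $a\ge0$ we have $ae^{-a}\le1/e$ and $ae^{-a}\le1-e^{-a}$. The function $\rho(a)=\int_0^1e^{-sa}\,ds$ is convex and strictly decreasing.
\end{fact}

\begin{fact}[Integrality of bipartite matching]\label{fact:matching}
If $z\ge0$ has all row sums and all column sums at most $1$, then $\sum_{i,j}r_j\pbar_{ij}b_{ij}z_{ij}\le\mwm$.
\end{fact}

\begin{fact}[\citealp{petrank}]\label{fact:3dm}
There are constants $\Delta$ and $\gamma>0$ for which the following problem is NP-hard. We are given disjoint sets $X,Y,Z$ of size $N$ and a set of triples $\cT\subseteq X\times Y\times Z$, with each element in at most $\Delta$ triples. We must distinguish \emph{yes}-instances, which have $N$ disjoint triples, from \emph{no}-instances, which have at most $(1-\gamma)N$ disjoint triples.
\end{fact}

\section{Proofs omitted in Section~\ref{sec:results}}

\subsection{Proof of Proposition~\ref{prop:hard}}
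\label{app:hard}

Take an instance from Fact~\ref{fact:3dm}. We may assume that every element lies in some triple, since otherwise it is not a yes-instance. Then $N\le|\cT|\le\Delta N$.

Following \citet{lst}, we view the triples as \emph{bins}. Each element of $Y\cup Z$ is an \emph{item} of size $1$, allowed in the bins that contain it. If $\xi\in X$ lies in $t$ triples, we add $t-1$ \emph{dummy} items of size $2$, allowed in those $t$ bins. The total size of all items is $2N+2(|\cT|-N)=2|\cT|$. The items allowed in any one bin have total size at most $2\Delta$.

A \emph{placement} puts a set of allowed items in each bin, and it may put an item in several bins. Let $L_\tau$ be the total size in bin $\tau$, and let $k_h$ be the number of bins that hold item $h$. Define
\[
s=\sum_h\max\{k_h-1,0\},\qquad d=|\{\tau:L_\tau\ne2\}| .
\]
For a constant $K\ge1$, let $\phi_K(L)=KL/(1+KL)$.

\begin{lemma}\label{lem:place}
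A yes-instance has a placement with $s=d=0$. In a no-instance, every placement has $s+d\ge\gamma N$. Moreover, there is a constant $\kappa_K>0$ such that every placement satisfies
\begin{equation}\label{eq:place}
\sum_\tau\phi_K(L_\tau)\le|\cT|\,\phi_K(2)+\frac{s}{2K}-\kappa_Kd .
\end{equation}
\end{lemma}

\begin{proof}
Given $N$ disjoint triples, put in each of them its two unit items, and put one dummy in every other bin. This gives $s=d=0$.

Conversely, take any placement and delete $s$ copies of items, so that no item is in two bins. At most $s+d$ bins now have load different from $2$. For each $\xi\in X$, pick a bin that contains $\xi$ and holds no dummy. One exists because $\xi$ has fewer dummies than bins. A picked bin of load $2$ holds both of its unit items, so the picked bins of load $2$ are disjoint triples. There are at least $N-s-d$ of them, which proves the second claim.

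Since $\phi_K$ is strictly concave, at every integer $L\ge0$ other than $2$ it lies below its tangent at $2$ by at least some $\kappa_K>0$. The slope of this tangent is $K/(1+2K)^2\le1/(4K)$. Finally,
\[
\sum_\tau(L_\tau-2)=\sum_h\operatorname{size}(h)(k_h-1)\le2s .
\]
Summing the tangent inequality over the bins gives \eqref{eq:place}.
\end{proof}

\paragraph{Case (a).}
Let $\eta=1/(2\Delta+1)$ and $K=1/\eta^2$. The customers are the bins and the suppliers are the items. Set $v_{\tau h}=K\operatorname{size}(h)$ if $h$ is allowed in $\tau$, and $v_{\tau h}=0$ otherwise. Set all $w_{\tau h}=1$ and $q_h=0$. After discarding suppliers of score zero from the menus, a menu profile is a placement. Customer $\tau$ applies to some supplier with probability $\phi_K(L_\tau)$. In a yes-instance, the placement with $s=d=0$ therefore yields $|\cT|\phi_K(2)$ matches in expectation.

In any placement, a customer applies to each supplier on her menu with probability at least $K/(1+2\Delta K)\ge\eta$. Consider a supplier $h$ and add, one by one, the $k_h$ customers who see her. Each customer after the first, with application probability $x$, raises the probability that $h$ is matched by at most $x(1-\eta)\le x-\eta^2$. So the expected number of matches is at most $\sum_\tau\phi_K(L_\tau)-s/K$. By Lemma~\ref{lem:place}, in a no-instance this is at most
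\[
|\cT|\phi_K(2)-\frac{s}{2K}-\kappa_Kd\;\le\;|\cT|\phi_K(2)-\min\Big\{\frac1{2K},\kappa_K\Big\}\gamma N .
\]
Since $|\cT|\phi_K(2)\le\Delta N$, the two cases differ by a constant factor.

\paragraph{Case (b).}
Now the customers are the items and the suppliers are the bins. Set all $q_\tau=1$. Set $w_{h\tau}=\operatorname{size}(h)$ if $h$ is allowed in $\tau$, and $w_{h\tau}=0$ otherwise. Let all $v_{h\tau}$ equal a constant $V\ge2\Delta/(\kappa_1\gamma)$.

Whatever the menus are, the realized applications of positive score form a placement with $s=0$. Given this placement, the expected number of matches is $\sum_\tau\phi_1(L_\tau)$. By Lemma~\ref{lem:place}, a no-instance has $\opt\le|\cT|\phi_1(2)-\kappa_1\gamma N$.

In a yes-instance, take the placement with $s=d=0$ and show each item only its own bin. Each item applies with probability $V/(1+V)$. Since $\phi_1(L)\ge L\phi_1(2)/2$ for $L\in[0,2]$, we get
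\[
\opt\ge\frac{V}{1+V}\,|\cT|\phi_1(2)\ge|\cT|\phi_1(2)-\frac{\kappa_1\gamma N}{2}.
\]
Again the two cases differ by a constant factor. \qed

\subsection{Proof of Lemma~\ref{lem:alg}}
\label{app:alg}

\paragraph{Both values are achieved by menus.}
The function $F$ is affine in each row of $x$. Hence Step 2 of Algorithm~\ref{alg} never decreases $F$, and it turns any $x\in\cP$ into a menu profile of value at least $F(x)\ge\Pi(x)$. In Step 3, if $i$ is matched to $j$, then \eqref{eq:F} gives $F_j\ge\pbar_{ij}b_{ij}$. So that profile has value at least $\mwm$. This proves $\opt\ge\max\{\pois,\mwm\}$.

The numbers $\pbar_{ij}$ and the menus attaining them are found by calling (A1) with unit vectors. It remains to implement Steps 1 and 2. Assume $\eps<1$ and put $\delta=\eps/5$.

\paragraph{Discretizing an MNL supplier.}
If $q_j=0$, then $(B_{ij})_i$ is deterministic. Otherwise, scale the scores so that $q_j=1$, and write $T=T_j$. Let $\Lambda$ be the smallest multiple of $\delta$ that is at least $\ln(1/\delta)$. Put $T^-=\delta\lfloor T/\delta\rfloor$ and $T'=\min\{T^-,\Lambda\}$. Then $T'\le T$, and $T'$ takes $O(\delta^{-1}\log\delta^{-1})$ values.

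Fix $x\in\cP$. We have $\Pi_j(x)=\E[h(T)]$, where
\[
h(t)=1-\exp\Big(-\sum_ix_{ij}(1-e^{-w_{ij}t})\Big)
\]
is concave and nondecreasing with $h(0)=0$. Conditioned on $T\ge\delta$, the variable $T^-$ has the unconditional law of $T^-+\delta$, and $T^-+\delta\ge T$. Hence $\E[h(T^-)]\ge e^{-\delta}\E[h(T)]$.

Next, $h(T^-)-h(T')$ vanishes unless $T>\Lambda$. In that case it is at most $h(T)-h(\Lambda)\le h(T-\Lambda)$. By memorylessness, its expectation is at most $e^{-\Lambda}\E[h(T)]\le\delta\,\E[h(T)]$. Together these bounds give $\E[h(T')]\ge(1-2\delta)\E[h(T)]$.

Replace $B_{ij}$ by $B'_{ij}=1-e^{-w_{ij}T'}$. To make the data rational, round down the values and the probabilities of the atoms with relative error at most $\delta$, and move the leftover probability to the zero vector. By concavity this costs a further factor of at most $(1-\delta)^2$ in $\Pi_j$. For suppliers that need no discretization, let $B'_{ij}=B_{ij}$. Let $F'$ and $\Pi'$ be given by the formulas for $F$ and $\Pi$, with $B'$ in place of $B$. Then
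\begin{equation}\label{eq:disc}
(1-4\delta)\,\Pi(x)\le\Pi'(x)\le F'(x)\le F(x)\qquad\text{for all }x\in\cP .
\end{equation}

\paragraph{Maximizing $\Pi'$.}
We use the method of \citet{fw}. Let $x^*$ maximize $\Pi'$ over $\cP$, and put $\Pi^*=\Pi'(x^*)$. Define the linear function $D(x)=\sum_{i,j}r_jx_{ij}\E[B'_{ij}]$. Since $1-e^{-\mu}\ge\mu/(2m)$ for $\mu\in[0,m]$, we have $D(x)\le2m\Pi^*$ on $\cP$.

For $x,y\in\cP$, the second derivative of $\Pi'$ along the segment from $x$ to $y$ is at least
\[
-\sum_jr_j\,\E\Big[\Big(\sum_i(y_{ij}-x_{ij})B'_{ij}\Big)^2\Big]\ge-m\big(D(x)+D(y)\big)\ge-4m^2\Pi^* .
\]

Let $\sigma=\delta/(8m^2)$. Start from $x=0$, which corresponds to empty menus, and repeat the following step. Compute a rational matrix $\theta$ with $(1-\sigma)\nabla\Pi'(x)\le\theta\le\nabla\Pi'(x)$ entrywise. Use (A1) for each customer to find a menu profile $y$ that maximizes $\theta\cdot y$. Move to $x^+=(1-\sigma)x+\sigma y$.

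Since $0\le\nabla\Pi'(x)\le\nabla D$ entrywise, we have
\[
\nabla\Pi'(x)\cdot y\ge\theta\cdot x^*\ge\nabla\Pi'(x)\cdot x^*-2m\sigma\Pi^* .
\]
Concavity gives $\nabla\Pi'(x)\cdot(x^*-x)\ge\Pi^*-\Pi'(x)$. By Taylor's formula, therefore,
\[
\Pi^*-\Pi'(x^+)\le(1-\sigma)\big(\Pi^*-\Pi'(x)\big)+4m^2\sigma^2\Pi^* .
\]
After $\lceil\sigma^{-1}\ln(2/\delta)\rceil$ steps, the gap is at most $(\delta/2+4m^2\sigma)\Pi^*=\delta\Pi^*$. Each row of $x$ is then an explicit mixture of polynomially many menus.

\paragraph{Rounding and selection.}
Run Steps 2 and 4 with $F'$, which is affine in each row and can be evaluated exactly. By \eqref{eq:disc}, the profile from Step 2 has $F'$-value at least
\[
(1-\delta)\Pi^*\ge(1-\delta)(1-4\delta)\,\pois\ge(1-\eps)\,\pois ,
\]
and its true value is at least its $F'$-value. Step 4 returns the profile with the larger of the two lower bounds. Its value is therefore at least $\max\{(1-\eps)\pois,\ \mwm\}$. \qed

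\end{document}
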